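# EXACT CONDITIONS FOR THE $M_1$ CONTINUITY OF A QUEUEING INTEGRAL REPRESENTATION

Claude

*Autonomous unpublished manuscript*

Pang and Whitt proved that the map $x\mapsto y$ defined by $y(t)=x(t)+\int_0^t h(y(s))\,ds$ is continuous in the Skorohod $M_1$ topology when $h$ is Lipschitz. We determine all Borel functions $h$ for which this conclusion holds. We then study continuity at almost every path of a Lévy process, which is all that the continuous mapping theorem requires. We characterize, through the characteristic exponent, the Lévy processes for which every continuous nonexplosive drift is allowed. For a class containing all stable processes of index $1\le\alpha\le2$ and all spectrally positive processes of unbounded variation, the exact local condition on a locally bounded drift is continuity almost everywhere. This yields heavy-traffic limits for many-server queues with bursty arrivals and discontinuous service rates.

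**1. Introduction.** Heavy-traffic limits for many-server queues are often proved by expressing the scaled queue length $y$ in terms of a scaled input $x$ through

$$y(t)=x(t)+\int_0^t h(y(s))\,ds,\qquad 0\le t\le T,\tag{1.1}$$

and showing that $y$ depends continuously on $x\in D\equiv D([0,T],\mathbb R)$. For a Lipschitz drift $h$, this was done in the $J_1$ topology by Pang, Talreja and Whitt [16] and in the $M_1$ topology by Pang and Whitt [17, Theorem 1.1]. Later work treats multiclass models with piecewise linear drifts [1] and sequences of uniformly Lipschitz drifts [12]. Here we replace the Lipschitz hypothesis by necessary and sufficient conditions.

Let $h:\mathbb R\to\mathbb R$ be Borel. A *solution* for the input $x$ is a function $y\in D$ such that $h\circ y$ is integrable and (1.1) holds. If there is exactly one, we call it $\psi(x)$. We say that $\psi$ is *continuous at* $x$ if $\psi(x)$ is defined and $y_n\to\psi(x)$ in $M_1$ whenever $x_n\to x$ in $M_1$ and $y_n$ is any solution for $x_n$. Put

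$$\omega_{a,\varepsilon}(r)\equiv\sup_{|w-a|\le\varepsilon}\big(h(w+r)-h(w)\big)^+,\qquad G^\pm_\varepsilon(v)\equiv1+\sup_{|w-v|<\varepsilon}\big(\pm h(\pm w)\big)^+ .$$

With $1/0=\infty$, consider the following conditions.

**(U)** For every $a\in\mathbb R$ there is $\varepsilon>0$ such that $\int_0^\delta dr/\omega_{a,\varepsilon}(r)=\infty$ for all $\delta>0$.

**(G)** There is $\varepsilon>0$ such that $\int_0^\infty dv/G_\varepsilon^+(v)=\int_0^\infty dv/G_\varepsilon^-(v)=\infty$.

THEOREM 1.1 (Continuity at every input). *For a Borel function $h$, the following are equivalent.*

(i) *Every $x\in D$ has exactly one solution.*

(ii) *The map $\psi$ is defined on all of $D$ and is continuous in the $M_1$ topology.*

(iii) *The function $h$ is continuous and satisfies* (U) *and* (G).

That conditions of this type suffice for uniqueness and nonexplosion goes back to Osgood [15]. For constant inputs, exact uniqueness criteria were found by Binding [5] and Fjordholm [8]. The main point of Theorem 1.1 is the necessity of (iii), with no prior regularity or boundedness assumed of $h$.

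We also describe continuity at a single input. Call $h$ *admissible* if it is Borel, locally bounded and satisfies (G). For example, Borel functions of at most linear growth are admissible. Let $h_*\le h\le h^*$ be the lower and upper semicontinuous envelopes of $h$, so that $\mathrm{Disc}(h)=\{h_*<h^*\}$ is its set of discontinuities. A *relaxed solution* on $[0,\tau]$ is a function $y=x+z$, with $z$ Lipschitz and $z(0)=0$, such that

$$h_*(y(t))\le z'(t)\le h^*(y(t))\qquad\text{for almost every }t\in[0,\tau].$$

The interval is $[0,T]$ unless stated otherwise. Every solution is a relaxed solution, and the converse holds if $h$ is continuous. We will allow approximating Borel drifts $h_n$ such that

$$h_*(w)\le\liminf_n h_n(w_n)\le\limsup_n h_n(w_n)\le h^*(w)\qquad\text{whenever }w_n\to w.\tag{1.2}$$

THEOREM 1.2 (Continuity points). *Let $h$ be admissible and $x\in D$.*

(a) *Relaxed solutions exist, and each relaxed solution on $[0,\tau]$, $\tau\le T$, extends to $[0,T]$.*

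(b) *The map $\psi$ is continuous at $x$ if and only if $x$ has only one relaxed solution, and it is a solution.*

(c) *In that case, if $x_n\to x$ in $M_1$,* (1.2) *holds, and $y_n$ solves* (1.1) *with input $x_n$ and drift $h_n$, then $y_n\to\psi(x)$ in $M_1$.*

Relaxed solutions are solutions in the sense of Krasovskii. Theorem 1.2 adapts to $(D,M_1)$ known arguments for discontinuous differential equations; see Hájek [10] and Filippov [7].

In applications the limiting input is usually a Lévy process $X$. Write $Ee^{i\xi X(t)}=e^{-t\Psi(\xi)}$ and

$$\ell(c)\equiv\liminf_{\xi\to\infty}\frac{|\Psi(\xi)-ic\xi|}{\xi},\qquad c\in\mathbb R .$$

We say that $X$ *regularizes* $h$ if, for each $a\in\mathbb R$, the map $\psi$ is almost surely continuous at $a+X$.

THEOREM 1.3 (Continuity at Lévy inputs).

(a) *The process $X$ regularizes every continuous admissible $h$ if and only if $\ell(c)>0$ for all $c\in\mathbb R$. If $\ell(c)=0$ for some $c$, then for each $\eta>0$ there is a bounded continuous $h$ such that, for every $a$, the input $a+X$ has more than one solution with probability at least $1-\eta$.*

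(b) *Suppose that $|\Psi(\xi)|/\xi\to\infty$ as $\xi\to\infty$, or that $X$ is a Cauchy process, $\Psi(\xi)=\gamma|\xi|-ic\xi$ with $\gamma>0$. Then $X$ regularizes an admissible $h$ if and only if $h$ is continuous Lebesgue-almost everywhere.*

(c) *For every $M>0$ there is a symmetric Lévy process, with $M|\xi|\le\Psi(\xi)\le C|\xi|$ for some $C$, that fails to regularize some bounded, almost everywhere continuous $h$.*

Part (b) covers all nondegenerate stable processes with $1\le\alpha\le2$. It also covers all spectrally positive processes of unbounded variation. Indeed, either such a process has a Gaussian part, or its Lévy measure $\Pi$ satisfies

$$\xi^{-1}\operatorname{Im}\Psi(\xi)=O(1)+\int_0^1\big(v-\xi^{-1}\sin\xi v\big)\,\Pi(dv)\to\infty$$

by Fatou's lemma. On the other hand, every process of bounded variation has $\ell(c)=0$ for some $c$ [4, Proposition I.2].

Part (c) shows that superlinear growth in (b) cannot be replaced by a linear lower bound, and that the order of growth of $\Psi$ does not decide the borderline case. We do not classify the remaining borderline processes for discontinuous $h$.

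The work closest to Theorem 1.3 is that of Tanaka, Tsuchiya and Watanabe [20]. Under growth conditions on $\operatorname{Re}\Psi$, they proved uniqueness results that cover bounded measurable drifts for symmetric stable noise with $\alpha>1$, and bounded continuous drifts for $\alpha=1$. They also gave counterexamples for $\alpha<1$. Small measurable drifts for the Cauchy process were treated by Tsuchiya [21]. Our Section 5.2 is a version of this $L_2$ method; see also Kurenok [14].

For path-by-path uniqueness see [6, 18], for distributional drifts see [2], and for recent nonuniqueness results with time-dependent drifts see [11]. Diffusion approximations with discontinuous coefficients were studied by Krylov and Liptser [13]. To our knowledge, the characterization in (a), the Cauchy case of (b) with no smallness restriction, the necessity in (b), and part (c) are new.

Section 2 contains the queueing application. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 4 is independent of the others. Throughout, $\|\cdot\|$ is the uniform norm and $\|\cdot\|_p$ is the norm of $L_p(\mathbb R)$.

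**2. Many-server limits with discontinuous rates.** In model $n$, customers arrive according to a counting process $A_n$. When $k$ customers are present, they leave, by service or abandonment, at total rate $d_n(k)\ge0$, where $d_n(0)=0$. Thus, with $S$ a rate-1 Poisson process,

$$Q_n(t)=Q_n(0)+A_n(t)-S(\Lambda_n(t)),\qquad \Lambda_n(t)\equiv\int_0^td_n(Q_n(s))\,ds.$$

As in [17], take scaling constants with $\sqrt n/c_n\to0$ and $c_n/n\to0$, and arrival rates $\lambda_n=O(n)$. Define

$$\hat Q_n\equiv\frac{Q_n-n}{c_n},\qquad \hat A_n(t)\equiv\frac{A_n(t)-\lambda_nt}{c_n},\qquad h_n(w)\equiv\frac{\lambda_n-d_n(\lfloor n+c_nw\rfloor\vee0)}{c_n}.$$

THEOREM 2.1 (FCLT with state-dependent rates). *Suppose that $(\hat Q_n(0),\hat A_n)\Rightarrow(\hat Q(0),\hat A)$ in $\mathbb R\times(D,M_1)$, that $|h_n(w)|\le C(1+|w|)$ for all $n$ and $w$, and that* (1.2) *holds for an admissible $h$. Assume one of the following:*

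(i) *$h$ is continuous and satisfies* (U);

(ii) *$h$ is continuous almost everywhere, and $\hat A$ is a Lévy process as in Theorem* 1.3(b), *independent of $\hat Q(0)$.*

*Then $\hat Q_n\Rightarrow\hat Q$ in $(D,M_1)$, where $\hat Q$ is the almost surely unique solution of*

$$\hat Q(t)=\hat Q(0)+\hat A(t)+\int_0^th(\hat Q(s))\,ds.$$

PROOF. The process $\hat Q_n$ solves (1.1) with drift $h_n$ and input

$$X_n\equiv\hat Q_n(0)+\hat A_n-c_n^{-1}\big(S\circ\Lambda_n-\Lambda_n\big).$$

We have $d_n(k)\le\lambda_n+C(c_n+|k-n|)$ and $0\le Q_n\le Q_n(0)+A_n(T)=O_P(n)$, so $\Lambda_n(T)=O_P(n)$. By Doob's inequality, the last term of $X_n$ is uniformly $O_P(\sqrt n/c_n)$. Hence $X_n\Rightarrow X_\infty\equiv\hat Q(0)+\hat A$. By Theorem 1.1, or by Theorem 1.3 and independence, $\psi$ is almost surely continuous at $X_\infty$.

Let $F\subset D$ be closed. Let $F_m$ be the closure of the set of inputs that have a solution in $F$ for some drift $h_n$ with $n\ge m$. The portmanteau theorem gives

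$$\limsup_nP(\hat Q_n\in F)\le P(X_\infty\in F_m)\qquad\text{for every }m.$$

By Theorem 1.2(c), applied along a subsequence, a continuity point $x\in\bigcap_mF_m$ satisfies $\psi(x)\in F$. Letting $m\to\infty$ gives $\limsup_nP(\hat Q_n\in F)\le P(\hat Q\in F)$. □

For example, suppose that the servers in the $G/M/n+M$ model of [17] slow down when the queue passes a threshold:

$$d_n(k)=\mu(k\wedge n)+\theta(k-n)^+-\kappa c_n1\{k>n+bc_n\},\qquad\kappa,b>0.$$

If $(n\mu-\lambda_n)/c_n\to\mu\beta$, then (1.2) holds with $h(w)=-\mu\beta-\mu(w\wedge0)-\theta w^++\kappa1\{w>b\}$. By Theorem 1.1, $\psi$ is not even defined on all of $D$. Nevertheless, case (ii) gives the heavy-traffic limit when $\hat A$ is stable of index $\alpha\in(1,2)$.

**3. Proof of Theorem 1.1.** Clearly (ii) implies (i).

3.1. *Sufficiency of* (iii). By Theorem 1.2, we need only prove uniqueness. Let $y_1,y_2$ be solutions for the same input, and suppose that the Lipschitz function $d\equiv y_2-y_1$ is positive somewhere. Choose $t_0<t_1$ with $d(t_0)=0$ and $d>0$ on $(t_0,t_1]$.

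Let $a=y_1(t_0)$ and take $\varepsilon$ from (U). By right continuity, we can decrease $t_1$ so that $|y_1-a|\le\varepsilon$ on $[t_0,t_1]$. There $d'\le\omega_{a,\varepsilon}(d)$ almost everywhere, so

$$\int_0^{d(t_1)}\frac{dr}{\omega_{a,\varepsilon}(r)+\eta}\le T\qquad\text{for all }\eta>0 .$$

This contradicts (U).

3.2. *Constructing inputs with two solutions.* Assume (i) for the rest of this section. The reflected drift $-h(-\cdot)$ then satisfies (i) too. Solutions are also unique on every interval $[0,\tau]$ with $\tau\le T$. Indeed, given two solutions there, delay both by $T-\tau$ and hold them at $x(0)$ until that time. The resulting elements of $D$ have the same input.

We will separate variables as follows. Let $g$ be Borel and almost everywhere positive on $(r_0,r_1)$, where $r_1\le\infty$, and suppose that $\tau\equiv\int_{r_0}^{r_1}dr/g(r)<\infty$. The inverse $d:[0,\tau)\to[r_0,r_1)$ of $r\mapsto\int_{r_0}^r1/g$ is continuous and increasing, and it carries Lebesgue measure to $dr/g(r)$. Hence, for Borel $f\ge0$,

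$$\int_0^tf(d(s))\,ds=\int_{r_0}^{d(t)}\frac{f(r)}{g(r)}\,dr,\qquad\text{and}\qquad d(t)=r_0+\int_0^tg(d(s))\,ds.\tag{3.1}$$

LEMMA 3.1. *There are no $\delta>0$ and $w\in D([0,\delta],\mathbb R)$ such that $g(r)\equiv h(w(r)+r)-h(w(r))$ is positive almost everywhere and*

$$\int_0^\delta\frac{1+|h(w(r))|}{g(r)}\,dr<\infty .$$

PROOF. Otherwise, take $d$ as in (3.1) with $r_0=0$, and put $y_1=w\circ d$ and $y_2=y_1+d$ on a short interval. By (3.1), the functions $h(y_1)$ and $h(y_2)=h(y_1)+g(d)$ are integrable, and $y_1-\int_0^\cdot h(y_1)=y_2-\int_0^\cdot h(y_2)$. So $y_1\ne y_2$ have the same input. □

3.3. *The drift is continuous.* Fix $a$, and let

$$\alpha\equiv\operatorname*{ess\,liminf}_{w\downarrow a}h(w),\qquad\beta\equiv\operatorname*{ess\,limsup}_{w\uparrow a}h(w).$$

Lemma 3.1 with $w\equiv a$ shows that $\alpha\le h(a)$.

We claim that $\beta\le\alpha$. If not, choose $c\in(\alpha,\beta)$ with $c\ne h(a)$, and let $y$ be the solution for $x(t)=a-ct$. It is absolutely continuous, with $y'=h(y)-c$. If $y(t)>a$ for some $t$, the change-of-variables formula gives

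$$0<\int_a^{y(t)}1\{h(w)<c\}\,dw=\int_0^t1\{h(y(s))<c\}\,\big(h(y(s))-c\big)\,ds\le0 .$$

The set $\{h>c\}$ excludes $y(t)<a$ in the same way. So $y\equiv a$, which contradicts $c\neq h(a)$. Thus $\beta\le h(a)$.

Now suppose that $w_k\to a$ and $h(w_k)\ge h(a)+2\eta$ for some $\eta>0$. Choose $\delta$ with $h\le h(a)+\eta$ almost everywhere on $(a-2\delta,a)$. Pass to a subsequence with $|w_k-a|<2^{-k}\delta$. Set $w(0)=w(\delta)=a$ and

$$w(r)=w_k-r\qquad\text{for }2^{-k}\delta\le r<2^{1-k}\delta,\quad k\ge1 .$$

Then $w\in D([0,\delta],\mathbb R)$, and $w(r)\in(a-2\delta,a)$ for $0<r<\delta$. For almost every $r$,

$$h(w(r)+r)-h(w(r))\ge\eta+|h(a)+\eta-h(w(r))| .$$

This contradicts Lemma 3.1. So $h$ is upper semicontinuous, and by reflection it is continuous.

3.4. *Necessity of* (U). Suppose that (U) fails at $a$, so that $1/\omega_{a,\varepsilon}$ is integrable near $0$ for every $\varepsilon$. Each $\omega_{a,\varepsilon}$ is continuous.

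Each $\omega_{a,\varepsilon}$ is also positive on some interval $(0,\delta]$. Otherwise there would be arbitrarily small $r>0$ with $h(w+r)\le h(w)$ for all $|w-a|\le\varepsilon$. By iteration and continuity, $h$ would be nonincreasing on $[a-\varepsilon,a+\varepsilon]$, and $\omega_{a,\varepsilon/2}$ would vanish near $0$.

Hence we can choose $r_k\downarrow0$ with $\omega_{a,1/k}>0$ on $(0,r_k]$ and $\int_0^{r_k}dr/\omega_{a,1/k}(r)\le2^{-k}$. By continuity and compactness, there is a right-continuous step function $w$ on $[r_{k+1},r_k)$ such that

$$|w(r)-a|\le1/k,\qquad h(w(r)+r)-h(w(r))\ge\tfrac12\omega_{a,1/k}(r).$$

Joining these pieces, with $w(0)=w(r_1)=a$, contradicts Lemma 3.1.

3.5. *Necessity of* (G). Suppose that (G) fails. By monotonicity in $\varepsilon$ and reflection, we may assume that $\int_0^\infty dv/G_\varepsilon^+(v)<\infty$ for all $\varepsilon$. Then $G^+_\varepsilon(v)\to\infty$ as $v\to\infty$, because

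$$\frac{\varepsilon}{2G_\varepsilon^+(v)}\le\int_v^{v+\varepsilon/2}\frac{du}{G^+_{\varepsilon/2}(u)} .$$

Choose $R_k\uparrow\infty$ with $G^+_{1/k}\ge3$ on $[R_k,\infty)$ and $\int_{R_k}^\infty dv/G^+_{1/k}(v)\le2^{-k-2}T$. As above, there is a right-continuous step function $u$ on each $[R_k,R_{k+1})$ with

$$|u(v)|<1/k,\qquad g(v)\equiv h(v+u(v))\ge\tfrac12G^+_{1/k}(v).$$

Then $\tau\equiv\int_{R_1}^\infty dv/g(v)\le T/2$. Take $d$ as in (3.1) with $r_0=R_1$. Let $x=R_1+u\circ d$ on $[0,\tau)$ and $x=R_1$ on $[\tau,T]$. Since $u(v)\to0$ as $v\to\infty$, we have $x\in D$.

The function $d+u\circ d$ solves (1.1) on $[0,\tau)$, so it agrees there with $\psi(x)$. But it is unbounded, which is impossible. This proves Theorem 1.1. □

**4. Proof of Theorem 1.2.** If $x_n\to x$ in $M_1$, then $\sup_n\|x_n\|<\infty$ and $x_n\to x$ at all continuity points of $x$ [22, Chapter 12]. If, in addition, $z_n\to z$ uniformly, with $z_n$ and $z$ continuous, then

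$$x_n+z_n\to x+z\qquad\text{in }M_1.\tag{4.1}$$

This holds because $(u+z\circ r,r)$ is a parametric representation of $x+z$ whenever $(u,r)$ is one of $x$.

4.1. *Limits of solutions.* By compactness, (1.2) implies that on each bounded set the functions $h_n$ are uniformly bounded for large $n$.

LEMMA 4.1. *Assume* (1.2) *with $h$ locally bounded. Let $x_n\to x$ in $M_1$ and $\tau_n\to\tau$. If $z_n(t)=\int_0^{t\wedge\tau_n}h_n(x_n+z_n)\,ds$ and $z_n\to z$ uniformly, then $x+z$ is a relaxed solution on $[0,\tau]$.*

PROOF. The functions $x_n+z_n$ converge boundedly and almost everywhere to $y=x+z$. For $s<t<\tau$, Fatou's lemma and (1.2) give

$$\int_s^th_*(y)\le z(t)-z(s)\le\int_s^th^*(y).\qquad\square$$

For bounded $h$, there are Lipschitz functions $h_k^\pm$, bounded by $\|h\|$, with

$$h_k^-\uparrow h_*,\qquad h_k^+\downarrow h^*\qquad\text{pointwise}.\tag{4.2}$$

The standard choice is $h_k^-(w)=\inf_v\{h(v)+k|w-v|\}$ and $h_k^+(w)=\sup_v\{h(v)-k|w-v|\}$.

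LEMMA 4.2 (Extremal solutions). *Let $h$ be bounded, and let $h_k^\pm$ be any bounded Lipschitz functions satisfying* (4.2). *The solutions $y_k^\pm$ with input $x$ and drifts $h_k^\pm$ converge monotonically and uniformly to relaxed solutions $y^\pm$. Every relaxed solution on any $[0,\tau]$ lies between $y^-$ and $y^+$.*

PROOF. The $y_k^\pm$ exist by Picard iteration. Suppose that $y=x+z$, with $z$ Lipschitz, $z(0)=0$ and $z'\le h_k^+(y)$. Then $d=y-y_k^+$ satisfies $d(0)=0$ and $d'\le\mathrm{Lip}(h_k^+)|d|$, so $d\le0$ by Gronwall's inequality. This and the reflected statement give the monotonicity and the bounds.

The functions $y_k^\pm-x$ are uniformly Lipschitz, so the convergence is uniform. Both sequences $h_k^\pm$ satisfy (1.2), so Lemma 4.1 applies. □

4.2. *Proof of part* (a). Let $y=x+z$ be a relaxed solution on $[0,\tau_0]$, where $\tau_0=0$ is allowed. Apply Lemma 4.2 from time $\tau_0$ to the drift $h1_{(-R,R)}$, with $R>\|x\|+|z(\tau_0)|+1$. This extends $y$ until $|z|$ reaches $|z(\tau_0)|+1$, or until time $T$. Repeat this step.

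If $T$ is never reached, we get a relaxed solution on some $[0,\tau)$ with $z$ unbounded, say from above. Take $\varepsilon$ from (G) and put $v=z+x(\tau-)$. On some interval $[t_0,\tau)$ we have $|y-v|<\varepsilon$, and hence $v'\le h^*(y)\le G_\varepsilon^+(v)$. Thus $\int_{v(t_0)}^{v(t)}du/G^+_\varepsilon(u)\le T$ for $t_0\le t<\tau$, which contradicts (G).

4.3. *Sufficiency in* (b), *and part* (c). Let $y=x+z$ be the only relaxed solution, and let $x_n,h_n,y_n$ be as in (c). Put $z_n=y_n-x_n$ and

$$\tau_n\equiv T\wedge\inf\{t:|z_n(t)|\ge\|z\|+1\}.$$

The stopped functions $z_n(\cdot\wedge\tau_n)$ are uniformly Lipschitz for large $n$. So every subsequence has a further subsequence along which they converge uniformly and $\tau_n\to\tau$. By Lemma 4.1 and part (a), the limit agrees with $z$ on $[0,\tau]$.

Therefore $|z_n(\tau_n)|\to|z(\tau)|\le\|z\|$, which forces $\tau_n=T$ eventually. It follows that $z_n\to z$ uniformly along the whole sequence, and (4.1) gives $y_n\to y$.

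4.4. *Necessity in* (b). Suppose that $\psi$ is continuous at $x$, and let $y=x+z$ be any relaxed solution. Partition $[0,T)$ into finitely many intervals $[t_i,t_{i+1})$ of length at most $1/n$, on each of which $y$ stays in an open interval $I_i$ of length $1/n$.

The mean slope of $z$ on $[t_i,t_{i+1}]$ lies between $\inf_{I_i}h$ and $\sup_{I_i}h$. It is therefore within $1/n$ of $ph(w)+(1-p)h(w')$ for some $w,w'\in I_i$ and $p\in[0,1]$. Let $y_n$ equal $w$ on the first fraction $p$ of $[t_i,t_{i+1})$ and $w'$ on the rest, and let $y_n(T)=y(T)$.

Then $y_n\to y$ and $\int_0^\cdot h(y_n)\to z$ uniformly. The function $y_n$ is a solution for $x_n\equiv y_n-\int_0^\cdot h(y_n)$, and $x_n\to x$ uniformly. Hence $y=\psi(x)$. □

**5. Proof of Theorem 1.3.** Every part rests on one Fourier identity, derived in Section 5.1. We prove the sufficiency statements in Sections 5.2 and 5.3, and the necessity in (b) in Section 5.4. The counterexamples are constructed in Sections 5.5–5.7.

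5.1. *Occupation and flux measures.* Adding $ct$ to the input while subtracting $c$ from $h$ changes neither the solutions nor the relaxed solutions. It replaces $\Psi(\xi)$ by $\Psi(\xi)-ic\xi$. We can also rescale space.

For bounded $h$, Lemma 4.2 defines $y^\pm$ on $[0,\infty)$ as measurable, nonanticipating functions of the input. Call an input *good for* $h$ if $y^+=y^-$ and this path spends zero time in $\mathrm{Disc}(h)$. When the input is random, we write $Y^\pm$.

Now let $h$ be admissible. For $R\in\mathbb N$, let $\phi_R$ be a continuous, compactly supported function equal to 1 on $[-R,R]$. Any two relaxed solutions on $[0,T]$ are bounded, so they are relaxed solutions for $h\phi_R$ when $R$ is large. By Theorem 1.2, $\psi$ is therefore continuous at every input that is good for all the drifts $h\phi_R$. So for sufficiency we may assume that $h$ is bounded and compactly supported, and show that $a+X$ is almost surely good.

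Let $A$ be independent of $X$, and use the usual augmentation of the filtration generated by $A$ and $X$. Consider processes

$$Y(t)=A+X(t)+\int_0^t\beta(s)\,ds,\qquad|\beta|\le B,\tag{5.1}$$

with $\beta$ progressively measurable. These include $Y^\pm$ when $\|h\|\le B$. Integration by parts with the martingale $e^{i\xi X(t)+t\Psi(\xi)}$ gives

$$Ee^{i\xi Y(t)}=Ee^{i\xi A}+\int_0^tE\big[(i\xi\beta(s)-\Psi(\xi))e^{i\xi Y(s)}\big]\,ds.\tag{5.2}$$

For $\lambda>0$, define the occupation measure $\mu$ and the flux measure $\nu$ by

$$\int f\,d\mu=E\int_0^\infty e^{-\lambda t}f(Y(t))\,dt,\qquad\int f\,d\nu=E\int_0^\infty e^{-\lambda t}\beta(t)f(Y(t))\,dt.\tag{5.3}$$

Then $\lambda\mu$ is a probability measure and $|\nu|\le B\mu$. If $\beta=b(Y)$, then $\nu=b\mu$. With $\hat\mu(\xi)\equiv\int e^{i\xi w}\mu(dw)$, equation (5.2) yields

$$(\lambda+\Psi(\xi))\hat\mu(\xi)=Ee^{i\xi A}+i\xi\hat\nu(\xi).\tag{5.4}$$

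We identify absolutely continuous measures with their densities. A subscript $\varepsilon$ denotes convolution with the centered Gaussian density of variance $\varepsilon$. Note that $|\nu_\varepsilon|\le B\mu_\varepsilon$.

Let $\mu^\pm$ be the occupation measures of $Y^\pm$. If $\mu^+=\mu^-$, then $Y^+=Y^-$ almost surely. To see this, take $f=\arctan$ in (5.3), and recall that $Y^+-Y^-$ is continuous and nonnegative.

5.2. *The $L_2$ estimate.* Suppose that $0<B<\ell(0)$. Since $\operatorname{Re}\Psi\ge0$, we have $|\lambda+\Psi|\ge\lambda\vee|\Psi|$. Hence

$$\kappa_\lambda\equiv B\sup_\xi\frac{|\xi|}{|\lambda+\Psi(\xi)|}\qquad\text{satisfies}\qquad\limsup_{\lambda\to\infty}\kappa_\lambda\le\frac B{\ell(0)}<1 .$$

Fix $\lambda$ with $\kappa_\lambda<1$. Then $Ee^{i\xi A}/(\lambda+\Psi(\xi))$ is the Fourier transform of some $g_\lambda\in L_2$. By (5.4) and Plancherel's theorem,

$$\|\mu_\varepsilon\|_2\le\|g_\lambda\|_2+\kappa_\lambda\|\mu_\varepsilon\|_2,$$

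and all these norms are finite. Letting $\varepsilon\to0$, we find that $\mu\in L_2$ and $\|\mu\|_2\le\|g_\lambda\|_2/(1-\kappa_\lambda)$. Using (5.4) again,

$$\|\mu-g_\lambda\|_2\le\frac{\kappa_\lambda}{1-\kappa_\lambda}\|g_\lambda\|_2.\tag{5.5}$$

LEMMA 5.1. *If $h$ is continuous almost everywhere and $\|h-c\|<\ell(c)$ for some $c$, then for each $a$ the input $a+X$ is almost surely good for $h$.*

PROOF. We may assume that $c=0$ and $\|h\|<B<\ell(0)$. Since $\mu^\pm\in L_2$, the paths $Y^\pm$ spend zero time in $\mathrm{Disc}(h)$. Their flux measures are therefore $h\mu^\pm$. Subtracting the two instances of (5.4) gives $\|\mu^+-\mu^-\|_2\le\kappa_\lambda\|\mu^+-\mu^-\|_2$. So $\mu^+=\mu^-$. □

When $|\Psi(\xi)|/\xi\to\infty$, we have $\ell(0)=\infty$, and Lemma 5.1 proves the sufficiency in (b).

For the sufficiency in (a), let $h$ be bounded and continuous, and suppose that $\ell>0$ everywhere. Cover $\mathbb R$ by countably many open intervals $I$, each with a constant $c_I$ such that $\sup_I|h-c_I|<\ell(c_I)$. Let $h_I$ equal $h$ on $I$ and $c_I$ elsewhere.

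Consider the stopping time $\sigma\equiv\inf\{t:Y^+(t)>Y^-(t)\}$. On $\{\sigma<\infty\}$ we have $Y^+(\sigma)=Y^-(\sigma)$. By the strong Markov property of $X$, Lemma 5.1 and Fubini's theorem, the input

$$Y^+(\sigma)+X(\sigma+\cdot)-X(\sigma)$$

is almost surely good for every $h_I$ on this event. Choose $I$ containing $Y^+(\sigma)$. Both paths $Y^\pm(\sigma+\cdot)$ remain in $I$ for a positive time. During that time they are solutions for $h_I$, so they coincide. This contradicts the definition of $\sigma$. Hence $\sigma=\infty$ almost surely.

5.3. *The Cauchy process.* We may assume that $\Psi(\xi)=|\xi|$. The preceding argument now requires $B<1$. To remove this restriction we use the positivity of $\mu$.

Let $Hf(w)=\pi^{-1}\,\mathrm{p.v.}\!\int f(v)(w-v)^{-1}dv$ be the Hilbert transform. We use the following standard facts [9, Chapters II and III].

- For $1<p<\infty$, $H$ is bounded on $L_p$, with norm $C_p\ge1$, and $H^2=-1$. It is antisymmetric on $L_2$.
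- For real $f\in L_p$, the function $f+iHf$ is the boundary value of a function in the Hardy space $\mathcal H^p$ of the upper half-plane, whose real part is the Poisson integral of $f$.
- Boundary values of functions in $\mathcal H^1$ have integral zero.
- For real $f,g\in L_{2p}$, multiplying the two Hardy functions gives the Cotlar–Tricomi identity

$$fg-Hf\,Hg=-H(f\,Hg+g\,Hf).\tag{5.6}$$

Fix $p\in(1,2)$ such that $(p-1)\pi/2\le(B+2)^{-p}$, and let $p'$ be its conjugate exponent. In this subsection, constants $C$ depend only on $B$ and $p$.

Consider (5.1) with $A=a$ constant. Since $X(t)$ has the law of $tX(1)$, we have $P(|Y(t)-a|\ge r)\le Ct/r$. Thus

$$\lambda\mu\{w:|w-a|\ge r\}\le\frac C{\lambda r}.\tag{5.7}$$

Consequently the function $J(w)\equiv1\{w\ge a\}-\lambda\mu(-\infty,w]$ satisfies $|J(w)|\le1\wedge\big(C/(\lambda|w-a|)\big)$.

LEMMA 5.2. *We have $\|\mu\|_p\le C\lambda^{-1/p}$ and $H\mu+\nu=J$. If $\beta=b(Y)$ with $b$ bounded and Lipschitz, then $\mu\in L_q$ for all $1\le q<\infty$.*

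PROOF. By (5.4), the $L_2$ function $H\mu_\varepsilon+\nu_\varepsilon-J_\varepsilon$ has derivative zero, so it vanishes. Therefore $F\equiv\mu_\varepsilon+iH\mu_\varepsilon$ satisfies $|F|\le(1+B)\mu_\varepsilon+|J_\varepsilon|$.

We now borrow a device from the classical proofs of M. Riesz's theorem. The analytic extension of $F$ has positive real part, so $F^p\in\mathcal H^1$. For $|\vartheta|\le\pi/2$ we have $\cos p\vartheta\ge\cos^p\vartheta-(p-1)\pi/2$. Thus

$$0=\int\operatorname{Re}F^p\ge\|\mu_\varepsilon\|_p^p-(B+2)^{-p}\|F\|_p^p .$$

It follows that $(B+2)\|\mu_\varepsilon\|_p\le(1+B)\|\mu_\varepsilon\|_p+\|J\|_p$. Hence $\|\mu_\varepsilon\|_p\le\|J\|_p\le C\lambda^{-1/p}$. Letting $\varepsilon\to0$ proves the first two assertions.

If $\nu=b\mu$, applying $H$ to $H\mu=J-b\mu$ gives

$$(1+b^2)\mu=bJ-HJ+\big(H(b\mu)-bH\mu\big).$$

The last term is bounded, because its kernel is bounded by $\mathrm{Lip}(b)/\pi$ and $\mu\in L_1$. So $\mu\le|HJ|+\text{const}$. Since $\mu\in L_1$ and $HJ\in L_q$ for all $1<q<\infty$, the last assertion follows. □

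Now take $\lambda=1$. Write $\mu_{b,a}$ for the occupation measure of the solution with Lipschitz drift $b$ and input $a+X$.

LEMMA 5.3 (Dependence on the drift). *If $b$ and $\tilde b$ are Lipschitz and bounded by $B$, then for all $a,a'$,*

$$\big|\mu_{b,a}[a',\infty)-\mu_{\tilde b,a}[a',\infty)\big|\le C\|b-\tilde b\|_{p'} .$$

PROOF. By dividing the segment from $b$ to $\tilde b$ into equal parts, we may assume that $\|b-\tilde b\|\le1/(4C_p)$. Let $f=\mu_{b,a}$ and $g=\mu_{-\tilde b,a'}$. The reversed drift is suggested by Siegmund duality [19]. By Lemma 5.2,

$$Hf=J-bf,\qquad Hg=\tilde J+\tilde bg,\qquad|J|,|\tilde J|\le1,$$

where $\tilde J$ is the function $J$ associated with $g$. Since $\int(f\,Hg+g\,Hf)=0$ and $f,g$ are probability densities,

$$\int(b-\tilde b)fg=\int(Jg+\tilde Jf)=\int_a^\infty g+\int_{a'}^\infty f-1 .$$

Subtracting the same identity with $b$ replaced by $\tilde b$, we get

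$$\mu_{b,a}[a',\infty)-\mu_{\tilde b,a}[a',\infty)=\int(b-\tilde b)fg.$$

By Hölder's inequality, it remains to show that $\|fg\|_p\le C$. This norm is finite by Lemma 5.2, and (5.6) reads

$$(1+b\tilde b)fg=J\tilde J+\tilde bJg-b\tilde Jf-H\big((\tilde b-b)fg+\tilde Jf+Jg\big).$$

Here $1+b\tilde b\ge3/4$, because $|b-\tilde b|\le1$. The functions $f$, $g$ and $J$ have $L_p$ norm at most $C$. Hence $\frac34\|fg\|_p\le\frac14\|fg\|_p+C$. □

Let $h$ be bounded by $B$, compactly supported and continuous almost everywhere. The standard functions $h_k^\pm$ in (4.2) vanish outside a fixed compact set, so $\|h_k^+-h_k^-\|_{p'}\to0$. Lemmas 4.2 and 5.3 then give $\mu^+=\mu^-$. By Lemma 5.2, this measure does not charge $\mathrm{Disc}(h)$. So $a+X$ is almost surely good, and the sufficiency in (b) is proved.

5.4. *Necessity in* (b). Suppose that $X$ regularizes $h$. Fix $I=(-R,R)$, let $b=h\phi_R$, and take $B>\|b\|$. Let $A$ take values in $I$, and let $Y^\pm$ be the extremal solutions for the drift $b$ and input $A+X$.

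For a positive time these paths stay in $I$, so they are relaxed solutions for $h$ during that time. By Theorem 1.2(a) and (b), they almost surely agree on an initial interval. Since $0\le Y^+(t)-Y^-(t)\le2Bt$, the substitution $t=s/\lambda$ and dominated convergence give

$$\Delta_\lambda\equiv\lambda^2E\int_0^\infty e^{-\lambda t}\big(Y^+(t)-Y^-(t)\big)\,dt\to0\qquad\text{as }\lambda\to\infty .$$

Let $b_k^\pm$ be the standard approximations (4.2), and let $\mu_k^\pm$ be the corresponding occupation measures. By integration by parts,

$$\Delta_\lambda=\lim_k\lambda\Big(\int b_k^+d\mu_k^+-\int b_k^-d\mu_k^-\Big)\ge\limsup_k\lambda\Big(\int b^*d\mu_k^+-\int b_*\,d\mu_k^-\Big).$$

Consequently $Eh^*(A)=Eh_*(A)$, provided that

$$\lambda\int f\,d\mu\to Ef(A)\quad\text{as }\lambda\to\infty,\text{ uniformly over (5.1), for }f=b^*\text{ and }f=b_* .\tag{5.8}$$

If $\ell(0)=\infty$, let $A$ be uniform on $I$, with density $\varphi$. Then $\kappa_\lambda\to0$, and $\lambda g_\lambda\to\varphi$ in $L_2$ by Plancherel's theorem. By (5.5), $\lambda\mu\to\varphi$ in $L_2$, uniformly over (5.1). Since $\|\lambda\mu-\varphi\|_1=2\int_I(\varphi-\lambda\mu)^+$, this proves (5.8).

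In the Cauchy case, let $A=a\in I$ be a Lebesgue point of both $b^*$ and $b_*$. For fixed $r$, Lemma 5.2 and (5.7) give

$$\lambda\int|f-f(a)|\,d\mu\le C\Big(\lambda\int_{|w-a|\le r/\lambda}|f(w)-f(a)|^{p'}dw\Big)^{1/p'}+\frac Cr .$$

Letting $\lambda\to\infty$ and then $r\to\infty$ proves (5.8).

In both cases $h^*=h_*$ almost everywhere on $I$. Since $R$ is arbitrary, part (b) is proved.

5.5. *Rapidly oscillating test functions.* From now on $B=1$ and $A=a$, and we replace the weight $e^{-\lambda t}$ in (5.3) by $1\{t\le T\}$. Thus $\mu(\mathbb R)=T$ and $\nu(\mathbb R)=E\int_0^T\beta(t)\,dt$. By (5.2),

$$|i\xi\hat\nu(\xi)-\Psi(\xi)\hat\mu(\xi)|\le2.\tag{5.9}$$

We regard $2\pi$-periodic functions as functions on the circle $\mathbb T$.

LEMMA 5.4. *Suppose that $\zeta_n\to\infty$ and that $\Psi(j\zeta_n+\zeta)/\zeta_n\to m_j$ for all $j\in\mathbb Z$ and $\zeta\in\mathbb R$, where $m_j=O(|j|)$. For smooth $\chi(\theta)=\sum_jc_je^{ij\theta}$, put $L\chi(\theta)\equiv-\sum_jm_jc_je^{ij\theta}$. If $f$ is a finite product of continuous periodic functions, of any periods, then*

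$$\int f(w)\chi'(\zeta_nw)\,\nu(dw)+\int f(w)L\chi(\zeta_nw)\,\mu(dw)\to0,$$

*uniformly over $a$ and $\beta$.*

PROOF. For $f(w)=e^{i\zeta w}$ and $\chi(\theta)=e^{ij\theta}$, take $\xi=j\zeta_n+\zeta$ in (5.9) and divide by $\zeta_n$. The general case follows by linearity and uniform approximation, since $|\nu|(\mathbb R)\le\mu(\mathbb R)=T$. □

The uniformity in $\beta$ lets us choose the frequencies of a drift one at a time, before the rest of the drift is known.

5.6. *Necessity in* (a). We may assume that $\ell(0)=0$, so that $\Psi(\zeta_n)=o(\zeta_n)$ for some $\zeta_n\to\infty$. The function $|\Psi|^{1/2}$ is even and subadditive [3, Section 7]. Hence Lemma 5.4 applies with $L=0$.

Fix $\eta\in(0,1/4)$ and put $\varepsilon_k=(1-\eta)\eta^{k-1}$ for $k\ge1$. Choose smooth nonnegative functions $\varphi_k,s_k,q_k$ on $\mathbb T$ such that:

- $\varphi_k\le1$;
- $s_k\ge1/\varepsilon_{k+1}$ on $\{\varphi_k<1\}$, and $s_k$ has mean $\bar s_k\le2^{-k}\eta$;
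- $q_k$ has mean 1, and $q_k\varphi_k=0$.

This is possible if $\varphi_k$ vanishes on an arc and equals 1 outside a sufficiently short arc.

Using Lemma 5.4, choose $\xi_1,\xi_2,\dots$ successively from $\{\zeta_n\}$ as follows. With $P_0=1$ and $P_k(w)=\prod_{j\le k}q_j(\xi_jw)$, we require that every flux measure satisfy

$$\Big|\int\big(s_k(\xi_kw)-\bar s_k\big)\,\nu(dw)\Big|\le2^{-k}\eta T,\qquad\Big|\int(P_k-P_{k-1})\,d\nu\Big|\le2^{-k}\eta T.\tag{5.10}$$

Define

$$h(w)=\sum_{k\ge1}\varepsilon_k\varphi_k(\xi_kw),\qquad h_K^-(w)=\sum_{k\le K}\varepsilon_k\varphi_k(\xi_kw),\qquad h_K^+=h_K^-+\eta^K .$$

These functions take values in $[0,1]$, $h$ is continuous, and (4.2) holds.

For the drift $h_K^-$ we have $\int P_K\,d\nu=0$, because $P_Kh_K^-=0$. Summing the second inequality in (5.10) over $k\le K$ gives $\nu(\mathbb R)\le\eta T$.

For the drift $h_K^+$ we use the bound

$$\frac1{h_K^+(w)}\le\frac1{\varepsilon_1}+\sum_{k\le K}s_k(\xi_kw).$$

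To verify it, let $j$ be the first index $k\le K$ with $\varphi_k(\xi_kw)=1$, and let $j=K+1$ if there is none. Then $h_K^+(w)\ge\varepsilon_j$. If $j>1$, then also $s_{j-1}(\xi_{j-1}w)\ge1/\varepsilon_j$.

Integrating this bound against $\nu=h_K^+\mu$ and using (5.10), we obtain

$$T\le\frac{\nu(\mathbb R)}{1-\eta}+2\eta T,\qquad\text{so that}\qquad\nu(\mathbb R)\ge(1-3\eta)T.$$

By Lemma 4.2, $E[Y^+(T)-Y^-(T)]\ge(1-4\eta)T$. Since $0\le Y^+(T)-Y^-(T)\le T$, the paths $Y^\pm$ differ with probability at least $1-4\eta$. Both are solutions, because $h$ is continuous. As $\eta$ is arbitrary, part (a) is proved.

5.7. *Proof of* (c). Let $\rho=1/100$ and

$$\Psi(\xi)=\delta|\xi|+\rho\sum_{m\ge1}m!\,\big(1-\cos(\pi\xi/m!)\big),$$

where $\delta>0$ will be chosen below. This is the exponent of a small Cauchy process plus symmetric jumps of size $\pi/m!$ at rate $\rho\,m!$. Splitting the sum at $m!=|\xi|$ shows that $\delta|\xi|\le\Psi(\xi)\le C|\xi|$. Rescaling space turns $\delta$ into any $M$, so it suffices to find a suitable $h$ for this $\Psi$.

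Take $\zeta_n=n!$. At $\xi=j\zeta_n+\zeta$, the terms with $m\ne n$ sum to $o(n!)$. So Lemma 5.4 applies with $m_j=\delta|j|+\rho(1-(-1)^j)$, that is,

$$L\chi(\theta)=\rho\big(\chi(\theta+\pi)-\chi(\theta)\big)-\delta\sum_j|j|c_je^{ij\theta}.$$

*The test function.* Choose smooth $s,q\ge0$ on $\mathbb T$ with $\int_{\mathbb T}(s+q)=2\pi$ such that:

- $s$ is supported in $[-4\rho,7\rho]$, $s\ge5$ on $[-3\rho,6\rho]$, and $\int_{-3\rho}^{-2\rho}s\ge3\pi/2$;
- $q$ is supported in $[5\rho,\pi-\rho]$, and $q\ge5\rho$ on $[6\rho,\pi-2\rho]$.

The pointwise lower bounds can be met with total mass at most $55\rho+5\pi\rho<\pi/2$. The remaining mass is added to $s$ on $[-3\rho,-2\rho]$.

Let $\chi$ be periodic with $\chi'=s+q-1$. Then

$$\chi(\theta+\pi)-\chi(\theta)=\int_\theta^{\theta+\pi}(s+q)-\pi .$$

This is at least $-\pi$ everywhere, and at least $\pi/2$ on $[-\pi-2\rho,-3\rho]$. On the rest of the circle, $\rho s+q\ge5\rho$. Hence $\rho s+q+\rho(\chi(\cdot+\pi)-\chi)\ge3\rho/2$ everywhere. We fix $\delta$ so small that

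$$\rho s+q+L\chi\ge\rho.\tag{5.11}$$

By Lemma 5.4, we can choose an increasing subsequence $\{\xi_k\}$ of $\{n!\}$ as follows. With $S_0=1$ and $S_k(w)=\prod_{j\le k}s(\xi_jw)$, we require that, for all $a$ and $\beta$,

$$\Big|\int S_{k-1}(w)\chi'(\xi_kw)\,\nu(dw)+\int S_{k-1}(w)L\chi(\xi_kw)\,\mu(dw)\Big|\le e_k\equiv2^{-k-1}\rho T.\tag{5.12}$$

*The drift.* Let $\varphi_+$ be the continuous function on $\mathbb T$ that equals $1$ on $[-4\rho,\pi-\rho]$, equals $-1$ on $[-\pi+\rho,-5\rho]$, and is linear on the two remaining arcs. Put $\varphi_-(\theta)=-\varphi_+(-\theta)$. Then $\varphi_-\le\varphi_+$, with equality outside $(-5\rho,5\rho)$. Moreover, $\varphi_+=1$ on the support of $s$, and $\varphi_-=1$ on the support of $q$.

Define nondecreasing maps of $[-1,1]$ into itself, and Lipschitz drifts, by

$$\Phi_k^w(v)\equiv\varphi_-(\xi_kw)\vee\big(v\wedge\varphi_+(\xi_kw)\big),\qquad h_K^\pm(w)\equiv\Phi_1^w\circ\cdots\circ\Phi_K^w(\pm1).$$

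The sequence $h_K^+$ decreases, the sequence $h_K^-$ increases, and $h_K^-\le h_K^+$. Also $h_K^-(w)=-h_K^+(-w)$. Let $h\equiv\lim_Kh_K^+$.

If $\xi_kw\notin[-5\rho,5\rho]$ modulo $2\pi$ for some $k$, then $h=h_k^+$ near $w$, so $h$ is continuous at $w$. Since $\xi_k\to\infty$, the remaining points occupy at most a fraction $5\rho/\pi$ of every interval. By the Lebesgue density theorem, they form a null set. Thus $h$ is continuous almost everywhere.

Next we check (4.2). The function $h$ is upper semicontinuous, so $h_K^+\downarrow h^*$. Clearly $h_K^-\le h_*$. Given $w$, choose $w_K$ within $2\pi/\xi_{K+1}$ of $w$ such that $\varphi_+(\xi_{K+1}w_K)=-1$. Since $\mathrm{Lip}(h_K^-)\le2\xi_K/\rho$,

$$h(w_K)=h_K^-(w_K)\le h_K^-(w)+\frac{4\pi\xi_K}{\rho\,\xi_{K+1}} .$$

As $\xi_K/\xi_{K+1}\to0$, it follows that $h_K^-\uparrow h_*$.

*Separation of the extremal solutions.* Consider the solution with drift $b=h_K^+$, and put $I_k\equiv\int S_k(b-\rho)\,d\mu$. Wherever $s(\xi_jw)>0$, we have $\Phi_j^w(1)=1$. Hence $b(w)=1$ if $S_K(w)>0$, and also if $S_{k-1}(w)q(\xi_kw)>0$ for some $k\le K$. In particular, $I_K\ge0$.

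For $k\le K$, with $s$, $q$ and $L\chi$ evaluated at $\xi_kw$, inequalities (5.12) and (5.11) give

$$\begin{aligned}I_{k-1}&\ge\int S_{k-1}\big(b(s+q)+L\chi-\rho\big)\,d\mu-e_k\\&=I_k+\int S_{k-1}\big(\rho s+q+L\chi-\rho\big)\,d\mu-e_k\ \ge\ I_k-e_k .\end{aligned}$$

Thus $\nu(\mathbb R)=I_0+\rho T\ge\rho T/2$ for the drift $h_K^+$, for every $a$. By the symmetry of $X$, we have $\nu(\mathbb R)\le-\rho T/2$ for the drift $h_K^-$.

Lemma 4.2 now yields $E[Y^+(T)-Y^-(T)]\ge\rho T$. So with positive probability $a+X$ has two relaxed solutions, and by Theorem 1.2(b), $\psi$ is then not continuous at $a+X$. □

## REFERENCES

[1] Arapostathis, A., Pang, G. and Sandrić, N. (2019). Ergodicity of a Lévy-driven SDE arising from multiclass many-server queues. *Ann. Appl. Probab.* **29** 1070–1126.

[2] Athreya, S., Butkovsky, O. and Mytnik, L. (2020). Strong existence and uniqueness for stable stochastic differential equations with distributional drift. *Ann. Probab.* **48** 178–210.

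[3] Berg, C. and Forst, G. (1975). *Potential Theory on Locally Compact Abelian Groups.* Springer.

[4] Bertoin, J. (1996). *Lévy Processes.* Cambridge Univ. Press.

[5] Binding, P. (1979). The differential equation $\dot x=f\circ x$. *J. Differential Equations* **31** 183–199.

[6] Davie, A. M. (2007). Uniqueness of solutions of stochastic differential equations. *Int. Math. Res. Not.* Art. ID rnm124.

[7] Filippov, A. F. (1988). *Differential Equations with Discontinuous Righthand Sides.* Kluwer.

[8] Fjordholm, U. S. (2018). Sharp uniqueness conditions for one-dimensional, autonomous ordinary differential equations. arXiv:1804.08377.

[9] Garnett, J. B. (1981). *Bounded Analytic Functions.* Academic Press.

[10] Hájek, O. (1979). Discontinuous differential equations, I. *J. Differential Equations* **32** 149–170.

[11] Hess-Childs, E. and Rowan, K. (2026). Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

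[12] Jin, X., Pang, G., Pei, Q. and Xu, L. (2026). Many-server queues with heavy-tailed batch arrivals and reneging. arXiv:2612.05182.

[13] Krylov, N. V. and Liptser, R. (2002). On diffusion approximation with discontinuous coefficients. *Stochastic Process. Appl.* **102** 235–264.

[14] Kurenok, V. P. (2006). Stochastic equations with time-dependent drift driven by Lévy processes. arXiv:math/0604136.

[15] Osgood, W. F. (1898). Beweis der Existenz einer Lösung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy–Lipschitz'schen Bedingung. *Monatsh. Math. Phys.* **9** 331–345.

[16] Pang, G., Talreja, R. and Whitt, W. (2007). Martingale proofs of many-server heavy-traffic limits for Markovian queues. *Probab. Surv.* **4** 193–267.

[17] Pang, G. and Whitt, W. (2010). Continuity of a queueing integral representation in the $M_1$ topology. *Ann. Appl. Probab.* **20** 214–237.

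[18] Priola, E. (2018). Davie's type uniqueness for a class of SDEs with jumps. *Ann. Inst. Henri Poincaré Probab. Stat.* **54** 694–725.

[19] Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. *Ann. Probab.* **4** 914–924.

[20] Tanaka, H., Tsuchiya, M. and Watanabe, S. (1974). Perturbation of drift-type for Lévy processes. *J. Math. Kyoto Univ.* **14** 73–92.

[21] Tsuchiya, M. (1970). On a small drift of Cauchy process. *J. Math. Kyoto Univ.* **10** 475–492.

[22] Whitt, W. (2002). *Stochastic-Process Limits.* Springer.
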